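\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\sL}{\mathsf L}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

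\begin{document}

\title[Mean-field flocking under time-delay and strong noise]{Flocking of the mean-field Cucker-Smale model under time-delay and arbitrarily strong noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean-field limit of the delayed stochastic Cucker-Smale model of Erban, Haskovec and Sun, with communication weight $(1+r^2)^{-\beta/2}$, $0<\beta<1$, reaction delay $\tau$ and noise intensity $\sigma$. Ha, Wang, Wu and Zeng recently proved that the particle system flocks when $\tau$ and $\sigma$ are small. They asked for the mean-field theory and for the delay--noise thresholds. We prove that the mean-field model has no noise threshold: mean-square flocking holds for arbitrarily large data with finite moments whenever $\tau<1+\sigma/2$, and the centered spatial distribution converges to a limiting profile. In one space dimension the same holds for every delay and every $\sigma>0$, although it fails for $\sigma=0$ and $\tau>\pi/2$. In these regimes the noise and the delay can produce more energy than alignment removes. The proof rests instead on a virial identity, which forces a flock that keeps fluctuating to expand at a definite rate, and on a duality argument, valid for all $\tau$ and $\sigma$, which excludes expansion at that rate.
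\end{abstract}

\keywords{Cucker-Smale model, McKean--Vlasov equation, multiplicative noise, time-delay, virial identity}
\subjclass[2020]{60H10, 34K50, 60K35, 35Q84}
\maketitle

\section{Introduction}\label{sec:1}

A basic question about collective motion is whether alignment survives when the agents react late and measure badly. The Cucker-Smale (CS) model \cite{CS} is the standard setting for this question. Each agent relaxes its velocity toward those of the others, with the communication weight
\begin{equation}\label{A-1}
\omega(z)=(1+|z|^2)^{-\beta/2},\qquad z\in\R^d .
\end{equation}
For long-range weights, $\beta\le1$, the particle system flocks from all initial data, and its kinetic limit flocks from all compactly supported data \cite{CFRT,CS,HL}. Kinetic flocking without compact support is studied in \cite{HW1,Ma}.

Erban, Haskovec and Sun \cite{EHS} added a reaction delay $\tau\ge0$ and a measurement noise of intensity $\sigma\ge0$. With independent $d$-dimensional Brownian motions $B^1,\dots,B^N$, their delayed stochastic CS (DSCS) model is
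\begin{equation}\label{A-2}
\begin{cases}
\mathrm dx^i_t=v^i_t\dd t,\qquad
\mathrm dv^i_t=F^{N,i}_{t-\tau}\dd t+\sqrt\sigma\,\Diag(F^{N,i}_{t-\tau})\dd B^i_t,\\[2pt]
\displaystyle F^{N,i}_t=\frac1N\sum_{j=1}^N\omega(x^i_t-x^j_t)(v^j_t-v^i_t).
\end{cases}
\end{equation}
They proved alignment for restricted noise and delay, assuming a uniform spectral gap for the weights. Ha, Wang, Wu and Zeng \cite{HWWZ} removed this assumption. For $\beta<1$ and sufficiently small $\tau$ and $\sigma$, they obtained mean-square flocking uniformly in $N$. Among the problems left open in \cite{HWWZ} are the delay--noise thresholds and the extension to the mean-field equation
\begin{equation}\label{A-3}
\begin{cases}
\mathrm dX_t=V_t\dd t,\qquad
\mathrm dV_t=F_{t-\tau}\dd t+\sqrt\sigma\,\Diag(F_{t-\tau})\dd B_t,\qquad t\ge0,\\[2pt]
\displaystyle F_t=\int\omega(X_t-x)(v-V_t)\,f_t(\mathrm dx,\mathrm dv),\qquad f_t=\operatorname{Law}(X_t,V_t),
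\end{cases}
\end{equation}
where $(X,V)$ is prescribed on $[-\tau,0]$. Equation \eqref{A-3} is the subject of this paper.

There are good reasons to expect a phase transition in $\sigma$. For a constant weight and $\tau=0$, the velocity variance is proportional to $e^{(\sigma-2)t}$. The large-noise simulation in \cite[Section 8]{HWWZ} shows no sustained decay over the simulated interval. Noise-driven transitions are also known for other stochastic CS models \cite{ChS,TLY}, and \cite{CDP} shows how much the outcome depends on the form of the noise. For deterministic models with reaction delay, the flocking criteria in \cite{CHP,HM} require a delay that is small in terms of the data. We therefore ask:
\begin{quote}
\begin{itemize}
\item (Q1): Does strong noise destroy flocking in the mean-field model \eqref{A-3}?
\item (Q2): How large can the delay be, and how does the admissible delay depend on the noise?
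\end{itemize}
\end{quote}
We use the mean-field version of \cite[Definition 1.1]{HWWZ}.

\begin{definition}[Mean-square flocking]\label{D1.1}
A solution of \eqref{A-3} flocks in mean square if
\[
\lim_{t\to\infty}\E|V_t-\E V_t|^2=0,\qquad \sup_{t\ge0}\E|X_t-\E X_t|^2<\infty .
\]
\end{definition}

The answer to (Q1) is no. For $0<\beta<1$ and data with finite moments, we prove mean-square flocking whenever
\begin{equation}\label{A-4}
\tau<1+\frac\sigma2,\qquad\text{or}\qquad d=1\ \text{ and }\ \sigma>0
\end{equation}
(Theorem \ref{T2.4}). Thus every noise intensity is allowed when $\tau<1$. As for (Q2), every delay is allowed once the noise is strong enough, and on the line any positive noise suffices.

Three difficulties arise. First, no energy inequality is available, since the noise and the delay inject energy where the flock is dense. We use a virial identity instead. If $\E X_t=\E V_t=0$, it says that the spatial moment of order $2-\beta$ grows like $\int_0^T\E[V_t\cdot V_{t+\tau}]\dd t$. Under \eqref{A-4} this integral is comparable to $\int_0^T\E|V_t|^2\dd t=:R^{2-\beta}$. So a flock that keeps fluctuating must expand to size $R$.

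Second, we must show that it cannot expand so fast, with no information on its shape. We prove that almost all kinetic energy stays near \emph{crowded points}, where a fixed amount of mass lies within distance $\ll R$. We then express the growth of a coarse-grained virial through the kinetic energy, weighted by the gradient of a dual field. This gradient is bounded because $\beta<1$, and it is small at crowded points because $\beta>0$. Hence the flock has size $o(R)$, for all $\tau$ and $\sigma$ (Theorem \ref{T2.3}).

Third, this argument needs velocities much smaller than $R^{1-\beta}$, which the energy balance does not give. We obtain such a bound from a maximum principle for convex functionals of the velocity law.

Section \ref{sec:2} contains basic facts, the previous result and our main results. Sections \ref{sec:3}--\ref{sec:5} treat velocity moments, the virial and duality estimates, and the concentration of kinetic energy. Theorems \ref{T2.3} and \ref{T2.4} are proved in Sections \ref{sec:6} and \ref{sec:7}. Section \ref{sec:8} lists what remains open, and Appendix \ref{App-A} justifies the mean-field limit.

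\medskip
\noindent\textbf{Gallery of Notations:} We write $|\cdot|$ for the Euclidean norm and the associated operator norm, and
\[
\br x_R=(R^2+|x|^2)^{1/2},\quad \br x=\br x_1,\quad \|Z\|_q=(\E|Z|^q)^{1/q},\quad \|Z\|=\|Z\|_2 .
\]
A tilde denotes an independent copy of the whole solution. The symbol $\tE$ integrates over the copy only, and $\E$ integrates over both. We set
\[
\delta Z=Z-\widetilde Z,\qquad \omega_t=\omega(\delta X_t),\qquad \rho_t=\operatorname{Law}(X_t),\qquad a_t=\omega*\rho_t,
\]
and we often drop the index $t$. Positive constants $c,C$ depend only on $d,\beta,\tau,\sigma$ and the moment bound $M$ below. Further dependence is shown by subscripts.

\section{Preliminaries}\label{sec:2}

\subsection{The mean-field DSCS model}\label{sec:2.1}
The following two conditions are in force throughout.
\begin{itemize}
\item $(\mathcal F1)$: The weight is \eqref{A-1} with $0<\beta<1$, and $\tau,\sigma\ge0$.
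\item $(\mathcal F2)$: The history is continuous and $\mathcal F_0$-measurable, and
\[
\E|X_0|^2+\E\sup_{-\tau\le s\le0}|V_s|^p\le M,\qquad p:=\frac{1024}{\beta(1-\beta)^2}.
\]
\end{itemize}
The exponent $p$ has not been optimized. Bounded and Gaussian velocities are admissible, and $M$ is arbitrary. By a solution we mean a continuous adapted process that satisfies \eqref{A-3} and $\E\sup_{t\le T}|V_t|^p<\infty$ for all $T$.

\begin{theorem}[Well-posedness and mean-field limit]\label{T2.1}
Let $\tau>0$. Then \eqref{A-3} has a unique solution. Let $(X^i,V^i,B^i)$ be independent copies of $(X,V,B)$, and let $(x^i,v^i)$ solve \eqref{A-2} with the same histories and Brownian motions. Then, for every $T$,
\begin{equation}\label{B-0}
\lim_{N\to\infty}\E\sup_{t\le T}\big(|x^1_t-X^1_t|^2+|v^1_t-V^1_t|^2\big)=0 .
\end{equation}
\end{theorem}

The proof is in Appendix \ref{App-A}. When $\tau=0$, the results below apply to every solution.

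By symmetry $\E F_t=0$, so $\E V_t$ is constant for $t\ge0$. After a Galilean transformation, which changes $M$ by a bounded factor, we assume from now on that
\[
\E X_t=\E V_t=0,\qquad t\ge0 .
\]
For a square-integrable random vector $Z$, put
\[
\sL_tZ=\tE[\omega_t\,\delta Z],\qquad D_t(Z)=\E[Z\cdot\sL_tZ]=\tfrac12\E[\omega_t|\delta Z|^2].
\]
Then $F=-\sL V$ and $\|F\|_q\le2\|V\|_q$. The operator $\sL$ is symmetric with $0\le\sL\le1$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{B-1}
\|\sL Z\|^2\le D(Z)\le\|Z\|^2,\qquad |\sL Z|^2\le a(X)\,\tE[\omega|\delta Z|^2].
\end{equation}
We remove the delay from the drift by the predictor transformation of control theory \cite{Ar}:
\begin{equation}\label{B-2}
I_t=\int_{t-\tau}^tF_s\dd s,\qquad Y_t=V_t+I_t,\qquad
\mathrm dY_t=F_t\dd t+\sqrt\sigma\,\Diag(F_{t-\tau})\dd B_t .
\end{equation}
Note that $Y_t=\E[V_{t+\tau}\,|\,\mathcal F_t]$ and $\E Y_t=0$. It\^o's formula gives
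\begin{equation}\label{B-3}
\ddt\|Y_t\|^2=2\E[Y_t\cdot F_t]+\sigma\|F_{t-\tau}\|^2 .
\end{equation}
Here and below the stochastic integrals are true martingales, by the Burkholder--Davis--Gundy and H\"older inequalities. For an interval $J\subset[0,\infty)$ of length at most $\tau+1$, the same inequalities bound the oscillation $\Delta_J=\sup_{s,t\in J}|V_t-V_s|$:
\begin{equation}\label{B-4}
\|\Delta_J\|_p^2\le C\Big\|\int_{J-\tau}|F_s|^2\dd s\Big\|_{p/2}.
\end{equation}
With Gronwall's lemma they also give $\|V_t\|_p\le Ce^{Ct}$.

For a time horizon $T\ge0$, define the accumulated kinetic energy and the associated length
\[
\cI=1+\int_{-\tau}^T\|V_t\|^2\dd t,\qquad R=\cI^{1/(2-\beta)}\ge1 .
\]
Also let
\[
\cV_t=|V_t|^2+\int_{t-\tau}^t|F_s|^2\dd s .
\]
By \eqref{B-1}--\eqref{B-3},
\begin{equation}\label{B-5}
|Y_t|^2\le C\cV_t,\qquad \sup_{t\le T}\|V_t\|^2+\int_0^T\E\cV_t\dd t\le C\cI .
\end{equation}
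The notation $o(\cdot)$ always refers to an arbitrary sequence of solutions and horizons, with $d,\beta,\tau,\sigma,M$ fixed, along which $R\to\infty$.

\subsection{Previous result}\label{sec:2.2}
The closest earlier result concerns the particle system. Bars denote empirical averages.

\begin{theorem}[{\cite[Theorem 2.3]{HWWZ}}]\label{T2.2}
Let $0<\beta<1$, $q\ge4$ and $q>2/(1-\beta)$. Suppose that the history of \eqref{A-2} is square-integrable in the supremum norm, and that
$\E\sup_{s\le0}\frac1N\sum_i(|x^i_s-\bar x_s|^q+|v^i_s-\bar v_s|^q)$ is bounded in $N$. There are $\sigma_*(q),\tau_*(q)>0$ such that, if $\sigma\le\sigma_*$, $\tau\le\tau_*$ and $0<\gamma<(q-2)(1-\beta)/\beta$, then, uniformly in $N$,
\[
\E\frac1N\sum_i|v^i_t-\bar v_t|^2\lesssim(1+t)^{-\gamma},\qquad \E\frac1N\sum_i|x^i_t-\bar x_t|^2\lesssim1 .
\]
\end{theorem}

\begin{remark}
The proofs in \cite{EHS,HWWZ} absorb the effects of noise and delay into the alignment dissipation, using only $\omega\le1$. That step applies equally to the constant weight, for which flocking fails when $\tau=0$ and $\sigma\ge2$. A result for large noise must therefore use the decay of $\omega$ as a stabilizing mechanism.
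\end{remark}

\subsection{Main results}\label{sec:2.3}
The first result holds for all delays and noise intensities.

\begin{theorem}[Slow spreading]\label{T2.3}
Assume $(\mathcal F1)$--$(\mathcal F2)$. For every $\eps>0$ there is $C_\eps$ such that, for all $T\ge0$,
\[
\E|X_T|^{2-\beta}+\Big|\int_0^T\E[V_t\cdot V_{t+\tau}]\dd t\Big|\le\eps\int_0^T\E|V_t|^2\dd t+C_\eps .
\]
\end{theorem}

So fluctuations can persist only if the velocities at lag $\tau$ are asymptotically uncorrelated, on average in time. The following condition excludes this.
\begin{itemize}
\item $(\mathcal F3)$: Either $\tau<1+\sigma/2$, or $d=1$ and $\sigma>0$.
\end{itemize}

\begin{theorem}[Flocking]\label{T2.4}
Assume $(\mathcal F1)$--$(\mathcal F3)$. Then every solution of \eqref{A-3} flocks in mean square. More precisely:
\begin{enumerate}
\item[(i)] $\displaystyle\int_0^\infty\E|V_t|^2\dd t+\sup_{t\ge0}\big(\E|X_t|^2+\E|V_t|^p\big)\le C(d,\beta,\tau,\sigma,M)$.
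\item[(ii)] $V_t\to0$ in $L^2$ and almost surely.
\item[(iii)] There is a probability measure $\rho_\infty$ on $\R^d$ such that $f_t$ converges weakly to the product of $\rho_\infty$ and the Dirac mass at $v=0$.
\end{enumerate}
\end{theorem}

Theorems \ref{T2.1} and \ref{T2.4} give the following statement for large flocks.

\begin{corollary}\label{C2.1}
In the setting of Theorem \ref{T2.1}, if $(\mathcal F3)$ holds, then
\[
\lim_{t\to\infty}\lim_{N\to\infty}\E\frac1N\sum_i|v^i_t-\bar v_t|^2=0,\qquad
\sup_{t\ge0}\lim_{N\to\infty}\E\frac1N\sum_i|x^i_t-\bar x_t|^2\le C .
\]
\end{corollary}

\begin{remark}\label{R2.2}
We comment on the hypotheses and the scope.
\begin{enumerate}
\item The condition $\beta>0$ is necessary. If $\beta=0$, then $F=-V$ for $t\ge0$, and $\|V_{t+\tau}\|^2\ge\sigma\int_{t-\tau}^t\|F_s\|^2\dd s$. Integration gives $\int_0^\infty\|V\|^2\ge\sigma\tau\int_0^\infty\|V\|^2$. So for $\sigma\tau>1$ this integral is infinite unless $V$ vanishes on $[0,\infty)$.

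\item Condition $(\mathcal F3)$ cannot simply be dropped. Let $\sigma=0$, $\tau>\pi/2$ and $\Phi(z)=\int_0^z\omega$ for $z\in\R$. The function $\Phi$ is odd, increasing and unbounded, and $\tau\Phi(z)/z$ has limits $\tau>\pi/2$ at zero and $0$ at infinity. By the theorem of Kaplan and Yorke \cite{KY}, these properties give a nonconstant periodic solution of $\dot z_t=-\Phi(z_{t-\tau})$. Then $X_t=\pm z_t/2$, with a fair random sign, solves \eqref{A-3} on a line and never aligns. For $d=1$, arbitrarily weak noise makes this same history flock.

\item The proof uses only that the martingale part of the $i$-th component of $V$ has quadratic variation $\sigma|F^i_{t-\tau}|^2\dd t$. It therefore also covers one scalar Brownian motion per agent.

\item Theorem \ref{T2.4} does not contain Theorem \ref{T2.2}. It gives an integrated decay estimate rather than a pointwise rate, and the limit $N\to\infty$ is taken first.
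\end{enumerate}
\end{remark}

\section{Velocity moments}\label{sec:3}

Let
\[
\cD_p(t)=\E\big[\omega_t(|V_t|+|\widetilde V_t|)^{p-2}|\delta V_t|^2\big].
\]
By Jensen's inequality, $\E|F|^p\le\E[\omega^2|\delta V|^p]\le\cD_p$. In this section we prove the following bound, for all $\tau$ and $\sigma$.

\begin{proposition}\label{P3.1}
We have $\displaystyle\sup_{t\le T}\|V_t\|_p^p+\int_0^T\cD_p\dd t\le CR^{(1-\beta)p/2}$.
\end{proposition}

We use the exponents
\[
\kappa=\frac{\beta(1-\beta)}2,\qquad \gamma=\frac{1-\beta}8,\qquad\text{so that}\qquad \kappa\gamma p=64 .
\]

\subsection{Fast encounters}
The energy injected by a pair is governed by $\omega^2$, and the energy it dissipates by $\omega$. We first show that $\omega^2$ is negligible for fast pairs.

\begin{lemma}\label{L3.1}
Let $J$ be an interval of length $h$ and $w\in\R^d\setminus\{0\}$. If $z\in C^1(J;\R^d)$ and $|\dot z-w|\le|w|/2$ on $J$, then
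\[
\int_J\omega(z)^2\dd t\le C(h|w|)^{-\kappa}\int_J\omega(z)\dd t .
\]
\end{lemma}

\begin{proof}
We may assume $\ell:=h|w|\ge1$. Let $r=\ell^{(1-\beta)/2}$. Where $|z|\ge r$, we have $\omega(z)\le\ell^{-\kappa}$. The component of $z$ along $w$ increases at speed at least $|w|/2$, so the set $\{|z|<r\}$ has measure at most $4hr/\ell$. If this set is nonempty, then $|z|\le3\ell$ on $J$, and $\int_J\omega(z)\ge ch\ell^{-\beta}$. In that case
$4hr/\ell\le C\ell^{-(1-\beta)/2}\int_J\omega(z)\le C\ell^{-\kappa}\int_J\omega(z)$.
\end{proof}

\begin{lemma}\label{L3.2}
For $T\ge1$ and every interval $J\subset[0,T]$ of length at most $\tau+1$,
\begin{align}
\int_0^T\E[\omega^2|\delta V|^p]\dd t&\le C+C\int_0^T\E[\omega|\delta V|^{p-\kappa}]\dd t,\label{C-1}\\
\Big\|\int_J\omega^2|\delta V|^2\dd t\Big\|_{p/2}&\le C+C\sup_{0\le t\le T}\|V_t\|_p^{2-\kappa}.\label{C-2}
\end{align}
\end{lemma}

\begin{proof}
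First let $J\subset[0,T]$ have length $h\le1$, and let $w$ be the value of $\delta V$ at its left endpoint. If $|w|>2(\Delta_J+\widetilde\Delta_J)$, then Lemma \ref{L3.1} applies to $z=\delta X$. Otherwise $|\delta V|\le3(\Delta_J+\widetilde\Delta_J)$ on $J$. Hence, for $q\in\{2,p\}$,
\begin{equation}\label{C-3}
\int_J\omega^2|\delta V|^q\dd t\le C_h\int_J\omega|\delta V|^{q-\kappa}\dd t+Ch(\Delta_J+\widetilde\Delta_J)^q .
\end{equation}
By \eqref{B-4} and Jensen's inequality,
\[
\E\Delta_J^p\le C\int_{J-\tau}\E[\omega^2|\delta V|^p]\dd t,\qquad
\|\Delta_J\|_p^2\le C\Big\|\int_{J-\tau}\omega^2|\delta V|^2\dd t\Big\|_{p/2},
\]
with $C$ independent of $h$. Fix a small constant $h_0$. Partition $[0,T]$ into intervals of equal length $h\in[h_0/2,h_0]$ and sum the expectations of \eqref{C-3} with $q=p$. Apart from a bounded contribution of the history, the last term is absorbed by the left side. This gives \eqref{C-1}.

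Next take the $L^{p/2}$ norm of \eqref{C-3} with $q=2$, and then the supremum over all $J\subset[0,T]$ of length $h_0$. The last term is absorbed again. This gives \eqref{C-2} for such intervals, and the general case follows by covering.
\end{proof}

\subsection{From the first moment to the $p$-th moment}

\begin{lemma}\label{L3.3}
If $U\ge1$ and $\E|V_t|\le U$ on $[0,T]$, then
\[
\sup_{t\le T}\|V_t\|_p^p+\int_0^T\cD_p\dd t\le CU^{p-2}\cI .
\]
\end{lemma}

\begin{proof}
We may assume $T\ge1$, and it suffices to bound $\|V_T\|_p^p$ in place of the supremum. As in \cite[Section 4]{HWWZ}, we use the elementary inequalities
\begin{align*}
(|v|^{p-2}v-|w|^{p-2}w)\cdot(v-w)&\ge c(|v|+|w|)^{p-2}|v-w|^2,\\
\big||v|^{p-2}v-|w|^{p-2}w\big|&\le C(|v|+|w|)^{p-2}|v-w| .
\end{align*}
It\^o's formula for \eqref{B-2} then gives
\[
\ddt\E|Y_t|^p\le-c\cD_p+C\E\Big[(|V_t|+|I_t|)^{p-2}\Big(|F_t|^2+|F_{t-\tau}|^2+\int_{t-\tau}^t|F_s|^2\dd s\Big)\Big].
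\]
The last term is bounded by $C$ for $t\le\tau$. For $t\ge\tau$ and $s\in[t-\tau,t]$,
\[
(|V_t|+|I_t|)^{p-2}|F_s|^2\le C\big(|V_s|^{p-2}|F_s|^2+|F_s|^p+|V_t-V_s|^p+|I_t|^p\big).
\]
By \eqref{B-4}, the last two terms have expectation at most $C\int_{t-2\tau}^t\E|F|^p$. Therefore
\begin{equation}\label{C-4}
\|V_T\|_p^p+\int_0^T\cD_p\dd t\le C+C\int_0^T\E\big[|V|^{p-2}|F|^2+\omega^2|\delta V|^p\big]\dd t .
\end{equation}
Let $K\ge1$. On the event $\{|V|>KU\}$, split $F$ according to whether $|\delta V|\le|V|/2$. The first part involves only partners with $|\widetilde V|\ge KU/2$, whose probability is at most $2/K$. By the Cauchy--Schwarz inequality,
\[
\E[|V|^{p-2}|F|^2]\le(KU)^{p-2}\|V\|^2+\frac4K\cD_p+C\E[\omega^2|\delta V|^p].
\]
Since $2\le p-\kappa<p$, \eqref{C-1} gives $\int_0^T\E[\omega^2|\delta V|^p]\le\eps\int_0^T\cD_p+C_\eps\cI$. Insert both bounds in \eqref{C-4}, and take $K$ large and $\eps$ small.
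\end{proof}

\subsection{A maximum principle for the first moment}
The noise can spread the velocity law only where that law is concentrated. This resembles a divisible sandpile \cite{LP}, and we use a comparison with a barrier of small curvature.

\begin{lemma}\label{L3.4}
We have $\E|V_t|\le C\cI^\gamma$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Put $U=\cI^\gamma$. By \eqref{B-5} we may assume that $U$ is large. Let $\theta(s)=c_p(1-|s|)_+^p$, normalized as a probability density, and let
\[
\varphi(s)=\int(s-r)_+\theta(r)\dd r .
\]
Then $\varphi''=\theta$, $0\le\varphi'\le1$ and $\varphi(s)\ge s_+$, with equality for $|s|\ge1$. In this proof $C_1$ denotes constants that depend only on $p,\tau,\sigma$. We have
\begin{equation}\label{C-5}
\theta(s)\le C_1\big(\theta(r)+|s-r|^p\big).
\end{equation}
The constant $A\ge3$ will be fixed at the end, in terms of $C_1$.

\smallskip
\noindent$\bullet$ \textbf{Step A} (A thinly populated level). Let $\Pi(\ell)=\frac12(\sqrt{\ell^2+A^2}-\ell)$. Then $\Pi(\ell)\ge\varphi(-\ell)$ and $\Pi''\le1/(2A)$. For each coordinate $i$, set
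\[
g_i(t,\ell)=\E\varphi(V^i_t/U-\ell)-\Pi(\ell).
\]
This function is continuous and satisfies $g_i(t,\ell)\le\E|V_t|/U$. Since $\E V_t=0$, it tends to zero as $|\ell|\to\infty$, uniformly for $t\in[0,T]$. As long as all $g_i(t,\cdot)\le1/A$, the value at $\ell=0$ gives
\begin{equation}\label{C-6}
\E|V^i_t|=2\E(V^i_t)_+\le(A+2)U .
\end{equation}
It thus suffices to show that no $g_i$ reaches $1/A$ on $[0,T]$ when $U$ is large.

Suppose that this first happens at time $t_1\le T$, for the coordinate $i$ and the level $\ell$. Let $t_0<t_1$ be the last time at which $g_i(t,\ell)=1/(2A)$, and put
\[
S_t=V^i_t/U-\ell .
\]
On $[t_0,t_1]$ we have $\|V_t\|\ge U/(2A)\ge1$. So $t_1-t_0\le\cI$, and $t_0\ge2\tau+1$ because $\|V_t\|\le Ce^{Ct}$. On the same interval,
$g_i(t,\ell+4)+g_i(t,\ell-4)-2g_i(t,\ell)\le1/A$.
The corresponding second difference of $\Pi$ is at most $8/A$, and $\varphi(s+4)+\varphi(s-4)-2\varphi(s)\ge\one_{\{|s|\le2\}}$. Hence
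\begin{equation}\label{C-7}
\PP(|S_t|\le2)\le9/A,\qquad t_0\le t\le t_1 .
\end{equation}

\smallskip
\noindent$\bullet$ \textbf{Step B} (Negligible terms). Let $\epsilon=U^{-\kappa/8}$. By \eqref{C-6}, Lemma \ref{L3.3} and \eqref{C-2}, applied on $[0,t_1]$,
\begin{equation}\label{C-8}
\|V_t\|_p\le C_AU^{1+\kappa/64},\qquad
\Big\|\int_J\omega^2|\delta V|^2\dd t\Big\|_{p/2}\le C_A\epsilon^4U^2\quad(|J|\le\tau+1).
\end{equation}
Call the particle \emph{regular} at time $t\in[t_0,t_1]$ if
\[
|V_t|\le U/\epsilon,\qquad |I_t|+\Delta_{[t-\tau-1,t]}\le\epsilon U .
\]
By \eqref{B-4}, \eqref{C-8} and Markov's inequality, regularity fails with probability at most $C_A\epsilon^{p/2}=C_A\cI^{-4}$. Put $G=F^i/U=-\tE[\omega\,\delta S]$. The following contributions are $o(1)$.
\begin{enumerate}
\item[(a)] Integrals over $[t_0,t_1]$ of expectations of quadratic expressions in $V/U$, $\widetilde V/U$ and $F/U$, restricted to events of probability $O(\cI^{-4})$. By the Cauchy--Schwarz inequality they are $O(\cI\cdot U^{\kappa/32}\cI^{-2})$.
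\item[(b)] The quantity $\epsilon^p\int_0^{t_1}\E[G^2+|\delta S|^2]\dd t$, which is $O(\cI^{-7})$.
\item[(c)] Integrals of $\E G^2\le\E[\omega^2|\delta S|^2]$ over one interval of length at most $\tau+1$, and the quantity $\|I_t\|/U$. This follows from \eqref{C-8}.
\end{enumerate}

\smallskip
\noindent$\bullet$ \textbf{Step C} (It\^o's formula). Let $\widehat S=S+I^i/U$ and $\mathcal Q=\E[\omega\,\delta(\varphi'(S))\,\delta S]\ge0$. Then
\[
\ddt\E\varphi(\widehat S_t)=-\tfrac12\mathcal Q+\E\big[(\varphi'(\widehat S_t)-\varphi'(S_t))G_t\big]+\tfrac\sigma2\E\big[\theta(\widehat S_t)G_{t-\tau}^2\big].
\]
Suppose that the particle is regular at $t$. Then every point between $S_t$ and $\widehat S_t$ is within $\epsilon$ of $S_s$, for all $s\in[t-\tau,t]$. By \eqref{C-5}, the integrands of the last two terms are bounded by
\[
C_1\Big(n_t+n_{t-\tau}+\int_{t-\tau}^tn_s\dd s\Big),\qquad n_s=(\theta(S_s)+\epsilon^p)G_s^2 .
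\]
We integrate over $[t_0,t_1]$, where $\E\varphi(S_t)$ increases by $1/(2A)$. By (a)--(c),
\begin{equation}\label{C-9}
\frac1{2A}+\frac12\int_{t_0}^{t_1}\mathcal Q\dd t\le C_1\int_{t_0}^{t_1}\E[\theta(S)G^2]\dd t+o(1).
\end{equation}

\smallskip
\noindent$\bullet$ \textbf{Step D} (Absorption). Integrate \eqref{C-5} in $r$ over the part of the segment from $S$ to $\widetilde S$ that lies within $4\epsilon$ of $S$. This gives
\begin{equation}\label{C-10}
\theta(S)|\delta S|\min\{|\delta S|,4\epsilon\}\le C_1\big(\delta(\varphi'(S))\,\delta S+\epsilon^p|\delta S|^2\big).
\end{equation}
If $\theta(S)>0$ and $|\delta S|\le4\epsilon$, then $|\widetilde S|\le2$. So \eqref{C-7} and the Cauchy--Schwarz inequality give
\begin{equation}\label{C-11}
\E[\theta(S)G^2]\le\frac{18}A\E\big[\theta(S)\omega|\delta S|^2\one_{\{|\delta S|\le4\epsilon\}}\big]
+2\E\big[\theta(S)\omega^2|\delta S|^2\one_{\{|\delta S|>4\epsilon\}}\big].
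\end{equation}
By \eqref{C-10} and (b), the time integral of the first term is at most $(C_1/A)\int\mathcal Q+o(1)$.

For the second term, cut $[t_0,t_1]$ into unit intervals $J$ and a remainder, which is covered by (c). By (a), we may assume that both particles are regular at the right endpoint of $J$. Suppose that $|\delta S_s|>4\epsilon$ for some $s\in J$. Then Lemma \ref{L3.1} applies with $w=\delta V_s$, and $|w|\ge\epsilon U$. Moreover, on $J$ we have
\[
|S-S_s|\le\epsilon,\qquad |\delta S-\delta S_s|\le|\delta S_s|/2,\qquad |\delta S|\le4/\epsilon .
\]
Using \eqref{C-5} and then \eqref{C-10}, we obtain
\begin{align*}
\int_J\theta(S)\omega^2|\delta S|^2\dd t
&\le C(\epsilon U)^{-\kappa}\int_J\omega\,(\theta(S)+\epsilon^p)|\delta S|^2\dd t\\
&\le C(\epsilon U)^{-\kappa}\epsilon^{-2}\int_J\omega\,\big(\delta(\varphi'(S))\,\delta S+\epsilon^p|\delta S|^2\big)\dd t .
\end{align*}
The prefactor is $o(1)$. Thus the right side of \eqref{C-9} is at most $(C_1/A+o(1))\int\mathcal Q+o(1)$. For $A\ge4C_1$ and large $U$, this is a contradiction.
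\end{proof}

\begin{proof}[Proof of Proposition \ref{P3.1}]
Lemmas \ref{L3.3} and \ref{L3.4} give the bound $C\cI^{\gamma p+1}\le C\cI^{2\gamma p}\le CR^{4\gamma p}$.
\end{proof}

\section{Virial identity and duality}\label{sec:4}

\subsection{The virial identity}
For $r\ge1$ let $\Psi_r(z)=\br z_r^{2-\beta}/(2-\beta)$, and put
\[
H_r(t)=\tfrac12\E\Psi_r(\delta X_t),\qquad H=H_1 .
\]
By Jensen's inequality, $\E|X_t|^{2-\beta}\le CH(t)\le CH_r(t)$. Virial estimates are familiar for CS models with a confining force, see for instance \cite{HW2}. Here the alignment force supplies the potential.

\begin{lemma}\label{L4.1}
For $0\le t\le T$ and $x\in\R^d$,
\begin{equation}\label{D-1}
\|X_t\|_{2-\beta}\le CR,\qquad a_t(x)\ge c\br x_R^{-\beta}.
\end{equation}
Moreover,
\begin{equation}\label{D-2}
H(T)=\int_0^T\E[V_t\cdot Y_t]\dd t+o(\cI).
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla\Psi_1(z)=\omega(z)z$, we have $\dot H=\frac12\E[\omega\,\delta X\cdot\delta V]=-\E[X\cdot F]$. By \eqref{B-2},
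\[
\ddt\big(H+\E[X\cdot Y]\big)=\E[V\cdot Y].
\]
Proposition \ref{P3.1} gives $|\E[X\cdot Y]|\le\|X\|_{2-\beta}\|Y\|_p\le CH^{1/(2-\beta)}R^{(1-\beta)/2}$. By \eqref{B-5} and Young's inequality, $H\le CR^{2-\beta}$ on $[0,T]$. Then $|\E[X\cdot Y]|\le CR^{(3-\beta)/2}=o(\cI)$, which proves \eqref{D-2}. Finally, $\PP(|X_t|\le CR)\ge3/4$ for a suitable $C$, which gives the bound on $a_t$.
\end{proof}

\subsection{The dual field}
Let $\mathcal X$ be the Banach space of $C^1$ vector fields on $\R^d$ with finite norm $|u(0)|+\sup|\nabla u|$. Define
\[
(L_tu)(x)=\int\omega(x-y)(u(x)-u(y))\rho_t(\mathrm dy),\qquad
[u](x,y)=\frac{|u(x)-u(y)|}{\br{x-y}} .
\]
Then $(L_tu)(X_t)=\sL_t(u(X_t))$, and
\begin{equation}\label{D-3}
\nabla L_tu(x)=a_t(x)\nabla u(x)+\int(u(x)-u(y))\otimes\nabla\omega(x-y)\,\rho_t(\mathrm dy).
\end{equation}
The operator $L_t$ is bounded on $\mathcal X$. The integrands above are Lipschitz in $y$, uniformly in $x$, so $L_t$ is norm-continuous in $t$.

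Fix $0\le T_0\le T$ and $\zeta\in C([T_0,T];\mathcal X)$. Let $k(x,y)=-k(y,x)$ be a smooth $\R^d$-valued kernel with bounded first and second derivatives, and put $\psi_t(x)=\int k(x,y)\rho_t(\mathrm dy)$. The \emph{dual field} is the solution $u\in C^1([T_0,T];\mathcal X)$ of the linear equation
\begin{equation}\label{D-4}
\partial_tu=L_tu-\psi_t-\zeta_t,\qquad u_T=0 .
\end{equation}
It is deterministic. By \eqref{D-3}, Duhamel's formula and $|\nabla\omega(z)|\le\beta\omega(z)/\br z$,
\begin{equation}\label{D-5}
|\nabla u_t(x)|\le\int_t^Te^{-\int_t^sa_r(x)\dd r}
\Big(|\nabla(\psi_s+\zeta_s)(x)|+\beta\int\omega(x-y)[u_s](x,y)\rho_s(\mathrm dy)\Big)\dd s .
\end{equation}
Since $\int_t^Te^{-\int_t^sa}a_s\dd s\le1$, taking suprema gives
\begin{equation}\label{D-6}
|\nabla(\psi+\zeta)|\le Ka\quad\Longrightarrow\quad|\nabla u|\le\frac K{1-\beta}.
\end{equation}
This is a Lipschitz contraction of the kind associated with positive coarse curvature \cite{Ol}. It holds for every shape of $\rho_t$.

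\begin{lemma}[Duality]\label{L4.2}
With all fields evaluated at $(t,X_t)$,
\begin{equation}\label{D-7}
\begin{aligned}
\Big|\int_{T_0}^T\E[\psi\cdot V+\zeta\cdot Y]\dd t\Big|
\le{}&\big|\E[u_{T_0}(X_{T_0})\cdot Y_{T_0}]\big|+\int_{T_0}^T\E\big[|\nabla u||V||Y|\big]\dd t\\
&+C\Big(\mathcal B\int_{T_0-\tau}^T\|V\|^2\dd t\Big)^{1/2},
\end{aligned}
\end{equation}
where
\begin{align*}
\mathcal B&=\|\psi_T(X_T)\|^2+\int_{T_0}^T\big(D(\zeta(X))+\E[\omega\,b^2]\big)\dd t,\\
b&=|\nabla u(X)||V|+[u](X,\widetilde X)|\delta V|+\omega^{-1}\Big|\ddt k(X,\widetilde X)\Big| .
\end{align*}
\end{lemma}

\begin{proof}
Let
\[
g_t=(L_tu_t-\psi_t)(X_t)=\tE\big[\omega\,\delta(u(X))-k(X,\widetilde X)\big],
\]
so that $(\partial_tu)(X)=g-\zeta$. The symmetry of $\sL$ gives $\E[u\cdot F]=-\E[(g+\psi)\cdot V]$. Hence, by \eqref{B-2},
\[
\ddt\E[u\cdot Y]=-\E[\psi\cdot V+\zeta\cdot Y]+\E[(\nabla u\,V)\cdot Y]+\E[g\cdot I].
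\]
It remains to estimate the last term. Differentiating $g$ along trajectories gives
\[
\dot g=\sL(g-\zeta)+\tE[\omega\,\mathbf b],\qquad
\mathbf b=\delta(\nabla u(X)V)+\frac{\nabla\omega(\delta X)\cdot\delta V}{\omega}\,\delta(u(X))-\frac1\omega\ddt k(X,\widetilde X).
\]
The vector $\mathbf b$ changes sign when the two copies are exchanged, and $\E[\omega|\mathbf b|^2]\le4\E[\omega b^2]$. Therefore
\[
\frac12\ddt\|g\|^2=D(g)-\E[g\cdot\sL\zeta]+\frac12\E[\omega\,\delta g\cdot\mathbf b]\ge\frac12D(g)-D(\zeta)-2\E[\omega b^2].
\]
We integrate backward from $g_T=-\psi_T(X_T)$, and then use \eqref{B-1} in the equation for $\dot g$. This yields
\[
\sup_{T_0\le t\le T}\|g_t\|^2+\int_{T_0}^T\big(D(g)+\|\dot g\|^2\big)\dd t\le C\mathcal B .
\]
For $T_0\le s\le t$,
\[
|\E[g_t\cdot F_s]|\le\Big(D_s(g_s)^{1/2}+\int_s^t\|\dot g_r\|\dd r\Big)\|V_s\| .
\]
For $s<T_0$ we use the bound $\|g_t\|\|V_s\|$. Integration over $s\in[t-\tau,t]$ and $t\in[T_0,T]$ bounds $\int|\E[g\cdot I]|\dd t$ by the last term of \eqref{D-7}.
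\end{proof}

Since $\E Y=0$, we may replace $u_{T_0}$ by $u_{T_0}-u_{T_0}(0)$ in the boundary term of \eqref{D-7}. The first consequence of duality is that little momentum is visible at the length scale $R$.

\begin{lemma}\label{L4.3}
Fix $K$. If $\zeta\in C([0,T];\mathcal X)$ satisfies $|\zeta_t(x)|+\br x_R|\nabla\zeta_t(x)|\le K\|V_t\|$, then
\[
\int_0^T\E[\zeta_t(X_t)\cdot V_t]\dd t=o(\cI).
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{L4.2} with $T_0=0$ and $k=0$. By Proposition \ref{P3.1} and \eqref{D-1}, $|\nabla\zeta|\le CKR^{-(1-\beta)/2}a$. So \eqref{D-6} gives $\sup|\nabla u|=o(1)$. We also have
\begin{equation}\label{D-8}
\omega(x-y)|\zeta_t(x)-\zeta_t(y)|^2\le CK^2R^{-\beta}\|V_t\|^2 .
\end{equation}
Thus $\mathcal B=o(\cI)$, and $\int\E[\zeta\cdot Y]\dd t=o(\cI)$.

To pass from $Y$ to $V$, let $0\le s\le t\le s+\tau$. By \eqref{D-8},
\[
|\E[\zeta_t(X_t)\cdot F_s]|\le\Big(D_s(\zeta_t(X_s))^{1/2}+\frac KR\|V_t\|\,\|X_t-X_s\|\Big)\|V_s\|=o(1)\|V_t\|\|V_s\| .
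\]
The times $s<0$ contribute $O(1)$. Hence $\int\E[\zeta\cdot I]\dd t=o(\cI)$.
\end{proof}

\section{Concentration of the kinetic energy}\label{sec:5}

For $m>0$ and $\eta>0$, define the set of crowded points
\[
\mathcal C_t(m,\eta)=\{x\in\R^d:\rho_t(B(x,\eta R))\ge m\}.
\]
Set $a_*=1/(4(1+2\tau+\sigma))$ and $m_*=a_*/4$. We prove the following statement.

\begin{proposition}\label{P5.1}
For every fixed $\eta\in(0,1]$,
\[
\int_0^T\E\big[|V_t|^2\one_{\{X_t\notin\mathcal C_t(m_*,\eta)\}}\big]\dd t=o(\cI).
\]
\end{proposition}

\subsection{Preparatory estimates}
Transport errors will be measured by
\[
\xi_t=(|V_t|+\|V_t\|)\br{X_t}_R^{\beta-1}.
\]

\begin{lemma}\label{L5.1}
For $\eps>0$ and $\alpha\in\{0,\beta\}$,
\[
\int_0^T\E[\br X_R^\alpha\,\xi\,\cV]\dd t\le\eps\int_0^T\E[\br X_R^\alpha\,\cV]\dd t+C_\eps .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=(|V|+\|V\|)\br X_R^{-\beta/p}$. The event $\{|\widetilde V|\le2\|V\|,\ |\widetilde X|\le CR\}$ has probability at least $1/2$. Hence
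$\cD_p\ge c\E[\br X_R^{-\beta}|V|^p\one_{\{|V|\ge4\|V\|\}}]$, and $\E\Gamma^p\le C\cD_p+C\|V\|^p$. By Proposition \ref{P3.1} and $\cI\le R^2$,
\[
\int_0^T\E\Gamma^p\dd t+\int_{-\tau}^T\E|F|^p\dd t\le CR^{2+(1-\beta)p/2}.
\]
On the other hand,
\[
\br{X_t}_R^\beta\,\xi_t^{p-2}\,\cV_t\le R^{2-(1-\beta)p}\,\Gamma_t^{p-2}\Big(\Gamma_t^2+\int_{t-\tau}^t|F_s|^2\dd s\Big).
\]
Since $(1-\beta)p\ge8$, Young's inequality gives $\int_0^T\E[\br X_R^\beta\xi^{p-2}\cV]\dd t\le C$. Now use $\xi\le\eps+\eps^{3-p}\xi^{p-2}$.
\end{proof}

Where the flock is dilute, alignment dominates the noise and the delay. The next lemma localizes this fact.

\begin{lemma}[Weighted energy]\label{L5.2}
Let $\chi\ge0$ be a Lipschitz function on $[0,T]\times\R^d$ such that $\chi/\br x^\beta$ is bounded and $a_t(x)\le a_*$ wherever $\chi(t,x)>0$. Write $\chi_t=\chi(t,X_t)$, and suppose that $\omega|\delta\chi|\le q$. Then
\begin{align*}
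\int_0^TD(\chi V)\dd t\le{}&\int_0^T\E\big[\omega(\delta\chi)^2V\cdot\widetilde V\big]\dd t\\
&+C\Big(\E[\chi_0^2\cV_0]+q^2\cI+\int_0^T\E\Big[\Big|\ddt\chi_t^2\Big|\cV_t\Big]\dd t\Big).
\end{align*}
\end{lemma}

\begin{proof}
We use the IMS-type localization identity
\[
\delta(\chi^2V)\cdot\delta V=|\delta(\chi V)|^2-(\delta\chi)^2V\cdot\widetilde V .
\]
With It\^o's formula, it gives
\begin{align*}
\ddt\E[\chi_t^2|Y_t|^2]\le{}&-2D(\chi V)+\E\big[\omega(\delta\chi)^2V\cdot\widetilde V\big]+C\E\Big[\Big|\ddt\chi_t^2\Big|\cV_t\Big]\\
&+\E\Big[\chi_t^2\Big(\tau|F_t|^2+\int_{t-\tau}^t|F_s|^2\dd s+\sigma|F_{t-\tau}|^2\Big)\Big].
\end{align*}
Put $\chi_s=\chi_0$ for $s<0$, and use $\chi_t^2\le\chi_s^2+\int_s^t|\frac{\mathrm d}{\mathrm dr}\chi_r^2|\dd r$. By Fubini's theorem, the time integral of the last line is at most
\[
(2\tau+\sigma)\int_0^T\|\chi F\|^2\dd t+C\E[\chi_0^2\cV_0]+C\int_0^T\E\Big[\Big|\ddt\chi_t^2\Big|\cV_t\Big]\dd t .
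\]
Finally, $\chi F=-\sL(\chi V)+\tE[\omega\,\delta\chi\,\widetilde V]$. Applying \eqref{B-1} on the event $\{\chi>0\}$, we get
\[
\|\chi F\|^2\le4a_*D(\chi V)+2q^2\|V\|^2 .
\]
The lemma follows because $4a_*(2\tau+\sigma)\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{P5.1}}
In this proof the constants may depend on $\eta$.

\smallskip
\noindent$\bullet$ \textbf{Step A} (The weight). Choose a smooth function $\varsigma$ with $\one_{B(0,1/2)}\le\varsigma\le\one_{B(0,1)}$. Choose a smooth $h:[0,\infty)\to[0,1]$ that equals $1$ on $[0,m_*]$ and $0$ on $[2m_*,\infty)$. Set
\[
\mu_t(x)=\E\,\varsigma\Big(\frac{x-X_t}{\eta R}\Big),\qquad \chi(t,x)=h(\mu_t(x))\br x_R^{\beta/2}.
\]
Where $\chi>0$, we have $a\le2m_*+(\eta R/2)^{-\beta}\le a_*$ for large $R$. Outside $\mathcal C_t(m_*,\eta)$, we have $h(\mu)=1$ and $h'(\mu)=0$. By \eqref{D-1}, the set $\mathcal C_t(m_*,\eta)$ lies in $B(0,CR)$. Consequently,
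\[
|\nabla\chi|\le C\br x_R^{\beta/2-1},\qquad |\partial_t\chi|\le C\|V_t\|\br x_R^{\beta/2-1},\qquad\Big|\ddt\chi_t^2\Big|\le C\xi_t .
\]
Distinguishing whether $|x-y|\le\br y_R/2$, we find
\begin{equation}\label{E-1}
|\chi(t,x)-\chi(t,y)|\le C\min\big\{|x-y|^{\beta/2},\ |x-y|\br y_R^{\beta/2-1}\big\},
\end{equation}
and hence
\begin{equation}\label{E-2}
\omega(x-y)|\chi(t,x)-\chi(t,y)|\le C\br y_R^{-\beta/2}\le CR^{-\beta/2}.
\end{equation}

\smallskip
\noindent$\bullet$ \textbf{Step B} (Dissipation). Let $\mathcal K_t(x,y)=\omega(x-y)(\chi(t,x)-\chi(t,y))^2$. By \eqref{E-1} and \eqref{E-2}, $|\mathcal K_t|+\br y_R|\nabla_y\mathcal K_t|\le C$. Both $\mathcal K$ and $\nabla_y\mathcal K$ are Lipschitz in $(t,x)$, uniformly in $y$. So Lemma \ref{L4.3} applies to $\zeta_t(y)=\E[\mathcal K_t(X_t,y)V_t]$, and
\[
\int_0^T\E\big[\omega(\delta\chi)^2V\cdot\widetilde V\big]\dd t=o(\cI).
\]
The other terms in Lemma \ref{L5.2} are also $o(\cI)$. Indeed, $\E[\chi_0^2\cV_0]\le CR^\beta$ and we may take $q^2=CR^{-\beta}$, while $\int\E[\xi\cV]\dd t=o(\cI)$ by Lemma \ref{L5.1} and \eqref{B-5}. Therefore
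\begin{equation}\label{E-3}
\int_0^TD(\chi V)\dd t=o(\cI).
\end{equation}

\smallskip
\noindent$\bullet$ \textbf{Step C} (A Poincar\'e inequality). Let $w=\br X_R^{-\beta}$. Then $\omega\ge\frac12R^\beta w\widetilde w$, and $R^\beta\E w\ge c$ by \eqref{D-1}. Hence, for every $Z$,
\[
D(Z)\ge\tfrac12R^\beta\big(\E w\;\E[w|Z|^2]-|\E[wZ]|^2\big).
\]
For $Z=\chi V$ this gives
\[
\E\big[h(\mu_t(X_t))^2|V_t|^2\big]\le CD(\chi V)+C\big|\E[\phi_t(X_t)V_t]\big|^2,\qquad
\phi_t(x)=h(\mu_t(x))\Big(\frac R{\br x_R}\Big)^{\beta/2}.
\]
Lemma \ref{L4.3}, with $\zeta_t(x)=\phi_t(x)\E[\phi_t(X_t)V_t]$, shows that the time integral of the last term is $o(\cI)$. Together with \eqref{E-3}, this proves the proposition. \qed

\section{Slow spreading}\label{sec:6}

We now prove Theorem \ref{T2.3}. Fix $\eps\in(0,1)$, put $r=\eps R$, and let $R$ be so large that $r\ge1$. Let $u$ be the dual field for
\[
T_0=0,\qquad\zeta=0,\qquad k(x,y)=\nabla\Psi_r(x-y).
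\]
Then $\E[\psi\cdot V]=\dot H_r$. Since $|\nabla^2\Psi_r(z)|\le\br z_r^{-\beta}\le\min\{\omega(z),r^{-\beta}\}$, estimate \eqref{D-6} gives
\begin{equation}\label{F-1}
|\nabla\psi|\le\min\{a,r^{-\beta}\},\qquad|\nabla u|\le\frac1{1-\beta}.
\end{equation}

\subsection{The dual field is flat at crowded points}

\begin{lemma}\label{L6.1}
Let
\[
\Lambda(m,\eta)=\limsup_{R\to\infty}\ \sup\{|\nabla u_t(x)|:0\le t\le T,\ x\in\mathcal C_t(m,\eta)\},
\]
with $\sup\emptyset=0$. Then $\lim_{\eta\to0}\Lambda(m,\eta)=0$ for every $m>0$.
\end{lemma}

\begin{proof}
Let $\eta\le1$, $x\in\mathcal C_t(m,\eta)$ and $s\in[t,t+R^\beta]\cap[0,T]$. By Proposition \ref{P3.1},
$\E|X_s-X_t|\le CR^{(1+\beta)/2}=o(R)$.
So for large $R$ we have $\rho_s(B(x,2\eta R))\ge m/2$. It follows that
\[
a_s(x)\ge cm(\eta R)^{-\beta},\qquad B(x,\sqrt\eta R)\subset\mathcal C_s(m/2,3\sqrt\eta).
\]
Split the $y$-integral in \eqref{D-5} at $|x-y|=\sqrt\eta R$. For these $s$, the bracket in \eqref{D-5} is at most
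\begin{align*}
&(\eps R)^{-\beta}+C(\sqrt\eta R)^{-\beta}+\beta a_s(x)\big(\Lambda(m/2,3\sqrt\eta)+o(1)\big)\\
&\qquad\le a_s(x)\big(\beta\Lambda(m/2,3\sqrt\eta)+C_{m,\eps}\,\eta^{\beta/2}+o(1)\big).
\end{align*}
For $s>t+R^\beta$ the bracket is at most $Ca_s(x)$, so these times contribute at most $C\exp(-cm\eta^{-\beta})$. Therefore
\[
\Lambda(m,\eta)\le\beta\Lambda(m/2,3\sqrt\eta)+C_{m,\eps}\,\eta^{\beta/2}+Ce^{-cm\eta^{-\beta}}.
\]
The monotone limit $\Lambda(m)=\lim_{\eta\to0}\Lambda(m,\eta)$ thus satisfies $\Lambda(m)\le\beta\Lambda(m/2)$. By iteration and \eqref{F-1}, $\Lambda(m)\le\beta^n/(1-\beta)$ for every $n$.
\end{proof}

\subsection{Proof of Theorem \ref{T2.3}}
Let $\lambda_t(x)=\sup_{|y-x|\le\sqrt R}|\nabla u_t(y)|$. For large $R$, the $\sqrt R$-neighborhood of $\mathcal C_t(m_*,\eta)$ lies in $\mathcal C_t(m_*,2\eta)$. By Proposition \ref{P5.1} and \eqref{F-1},
\[
\int_0^T\E[\lambda_t(X_t)^2|V_t|^2]\dd t\le\big(\Lambda(m_*,2\eta)^2+o(1)\big)\cI
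\]
for every $\eta\le1$. Lemma \ref{L6.1} then gives
\begin{equation}\label{F-2}
\int_0^T\E[\lambda_t(X_t)^2|V_t|^2]\dd t=o(\cI).
\end{equation}

We now estimate the right side of \eqref{D-7}. The first term is $O(1)$. The second is $o(\cI)$, by \eqref{F-2}, \eqref{B-5} and the Cauchy--Schwarz inequality. For the third, note that
\[
\|\psi_T(X_T)\|^2\le\E|\delta X_T|^{2-2\beta}\le CR^{2-2\beta}=o(\cI).
\]
If $|\delta X|\le\sqrt R$, then $[u](X,\widetilde X)\le\min\{\lambda(X),\lambda(\widetilde X)\}$. Otherwise $\omega\le R^{-\beta/2}$. Hence
\[
\E[\omega b^2]\le C\E[\lambda(X)^2|V|^2]+C(R^{-\beta/2}+r^{-\beta})\|V\|^2,
\]
and $\mathcal B=o(\cI)$. Lemma \ref{L4.2} now gives $H_r(T)-H_r(0)=o(\cI)$. Therefore
\[
H(T)\le H_r(T)\le C\eps^{2-\beta}\cI+o(\cI).
\]
Since $\eps$ is arbitrary, $H(T)=o(\cI)$. By \eqref{D-2} and $Y_t=\E[V_{t+\tau}\,|\,\mathcal F_t]$,
\begin{equation}\label{F-3}
\E|X_T|^{2-\beta}=o(\cI),\qquad\int_0^T\E[V_t\cdot V_{t+\tau}]\dd t=\int_0^T\E[V_t\cdot Y_t]\dd t=o(\cI).
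\end{equation}
This holds along every sequence with $\cI\to\infty$. Both quantities are always bounded in absolute value by $C\cI$, by \eqref{D-1} and \eqref{B-5}. The theorem follows. \qed

\section{Mean-square flocking}\label{sec:7}

In this section we assume $(\mathcal F3)$ and prove Theorem \ref{T2.4}.

\subsection{Velocity alignment}\label{sec:7.1}
We claim that
\begin{equation}\label{G-1}
\cI\le C\qquad\text{for all }T .
\end{equation}
Otherwise there is a sequence of solutions and horizons with $R\to\infty$. Write $\mathsf N(Z)=(\int_0^T\|Z_t\|^2\dd t)^{1/2}$. Then
\[
\mathsf N(V)^2=\cI+O(1),\qquad \mathsf N(Y-V)\le\tau\mathsf N(F)+O(1).
\]
By \eqref{F-3} and polarization,
\begin{equation}\label{G-2}
\mathsf N(Y+V)^2=\mathsf N(Y-V)^2+o(\cI),\qquad \mathsf N(Y-V)^2\ge\cI-o(\cI).
\end{equation}
So we reach a contradiction once we show that $\mathsf N(F)=o(\sqrt\cI)$.

\smallskip
\noindent$\bullet$ Case 1 ($\tau<1+\sigma/2$). By \eqref{B-1}, $-\int_0^T\E[V\cdot F]\dd t\ge\mathsf N(F)^2$. Proposition \ref{P3.1} gives $\sup_{t\le T}\|V_t\|^2=o(\cI)$, so \eqref{B-3} yields
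$-\int_0^T\E[Y\cdot F]\dd t=\frac\sigma2\mathsf N(F)^2+o(\cI)$.
We add these two relations and use \eqref{G-2}:
\[
\Big(1+\frac\sigma2\Big)\mathsf N(F)^2\le\mathsf N(F)\,\mathsf N(Y+V)+o(\cI)\le\tau\,\mathsf N(F)^2+o(\cI).
\]
Hence $\mathsf N(F)^2=o(\cI)$.

\smallskip
\noindent$\bullet$ Case 2 ($d=1$, $\sigma>0$). We use the first-order reduction of the CS model on the line, see \cite{HKPZ}. With $\Phi(z)=\int_0^z\omega$, the process $Z=Y+\tE\Phi(\delta X)$ satisfies $\mathrm dZ_t=\sqrt\sigma F_{t-\tau}\dd B_t$. Since $|\Phi(z)|\le C|z|^{1-\beta}$, Proposition \ref{P3.1} and \eqref{D-1} give
\[
\sigma\int_{-\tau}^{T-\tau}\|F_t\|^2\dd t=\|Z_T-Z_0\|^2\le CR^{2-2\beta}.
\]
The interval $[T-\tau,T]$ contributes at most $CR^{1-\beta}$ to $\mathsf N(F)^2$. Again $\mathsf N(F)^2=o(\cI)$.

\smallskip
This proves \eqref{G-1}. Thus $R\le C$, and Proposition \ref{P3.1} gives $\sup_t\|V_t\|_p\le C$.

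By \eqref{B-3} and \eqref{G-1}, the function $\|Y_t\|^2$ and its derivative are integrable on $[0,\infty)$. So $\|Y_t\|\to0$. Moreover, the drift of $|Y_t|^2$ is almost surely integrable. Its martingale part is therefore almost surely bounded below, and a continuous local martingale converges on that event. Since $\int_0^\infty|Y_t|^2\dd t<\infty$, we get $Y_t\to0$ almost surely. Finally, $\int_0^\infty\|F_t\|^2\dd t<\infty$ gives $I_t\to0$ in $L^2$ and almost surely. This proves assertion (ii).

\subsection{Spatial cohesion}\label{sec:7.2}
Since $R\le C$, the weights $\br x_R$ and $\br x$ are comparable, and $\sup_t\|X_t\|_{2-\beta}\le C$. Using \eqref{D-1} and $a_t(x)\le\omega(x/2)+\PP(|X_t|\ge|x|/2)$, we obtain
\begin{equation}\label{G-3}
c\br x^{-\beta}\le a_t(x)\le C\br x^{-\beta}.
\end{equation}
We upgrade the spatial moment from order $2-\beta$ to order $2$ in two steps.

\smallskip
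\noindent$\bullet$ \textbf{Step A} (Weighted kinetic energy). We show that
\begin{equation}\label{G-4}
\mathcal J:=\int_0^T\E[\br{X_t}^\beta\cV_t]\dd t\le C .
\end{equation}
This quantity is finite by H\"older's inequality. By \eqref{B-1} and \eqref{G-3}, $\br X^\beta|F|^2\le C\tE|\delta V|^2$. Also $|\ddt\br{X_t}^\beta|\le C\xi_t$. Shifting the weight in time as in Lemma \ref{L5.2}, and using Lemma \ref{L5.1} with $\alpha=0$, we get
\[
\mathcal J\le C+\int_0^T\E[\br X^\beta|V|^2]\dd t .
\]
Let $\chi(x)=(\br x^\beta-K)_+$. Choose the constant $K$ so large that $a\le a_*$ on $\{\chi>0\}$ and $\PP(\chi(X_t)=0)\ge1/2$. Restricting to partners with $\chi(\widetilde X)=0$ gives $D(\chi V)\ge c\E[\br X^{-\beta}\chi^2|V|^2]$. Therefore
\[
\mathcal J\le C+C\int_0^TD(\chi V)\dd t .
\]
We have $\omega|\delta\chi|\le1$ and $|\ddt\chi_t^2|\le C\br X^\beta\xi$. In particular,
\[
\E\big[\omega(\delta\chi)^2|V||\widetilde V|\big]\le2\E[\chi|V|]\,\E|V|\le C\|\br X^{\beta/2}V\|\,\|V\| .
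\]
Lemmas \ref{L5.2} and \ref{L5.1} now give $\mathcal J\le C_\eps+C\sqrt{\mathcal J}+C\eps\mathcal J$. For small $\eps$ this proves \eqref{G-4}.

\smallskip
\noindent$\bullet$ \textbf{Step B} (Duality). Let $u$ be the dual field for $T_0=0$, $\zeta=0$ and $k(x,y)=x-y$. Then $\psi_t(x)=x$. For $K\ge1$, put
\[
W(x)=\br x_K^\beta,\qquad \Theta=\sup_{t,x}\frac{|\nabla u_t(x)|}{W(x)}<\infty .
\]
Then $[u](x,y)\le\Theta\max\{W(x),W(y)\}$. If $|y|>|x|$, we have
\[
\omega(x-y)(W(y)-W(x))\le K^{\beta-1}(2|y|)^{1-\beta}.
\]
By \eqref{G-3}, $aW\ge c$ uniformly in $K$. So \eqref{D-5} gives $\Theta\le C+\beta(1+CK^{\beta-1})\Theta$. Taking $K$ large, we conclude that $|\nabla u_t(x)|\le C\br x^\beta$.

In \eqref{D-7}, the first term is at most $C\E[\br{X_0}^{1+\beta}|Y_0|]\le C$, and the second is at most $C\mathcal J$. For the third, we use \eqref{G-3} together with $\br{\widetilde X}^\beta\le\br X^\beta+\omega^{-1}$ and $\tE\omega^{-1}\le C\br X^\beta$:
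\[
\E[\omega b^2]\le C\E\big[(\omega\br X^{2\beta}+\omega^{-1})|V|^2\big]\le C\E[\br X^\beta|V|^2].
\]
Thus $\mathcal B\le\|X_T\|^2+C$. Since $\E[\psi\cdot V]=\frac12\ddt\|X_t\|^2$, Lemma \ref{L4.2} gives
\[
\|X_T\|^2\le C+C\|X_T\| .
\]
This completes the proof of assertion (i).

\subsection{The limiting profile}
Let $\phi\in C_c^\infty(\R^d)$. Apply Lemma \ref{L4.2} with $\zeta=0$ and $k(x,y)=\nabla\phi(x)-\nabla\phi(y)$. Then $\E[\psi\cdot V]=\ddt\E\phi(X_t)$. By \eqref{G-3}, $|\nabla\psi|\le C_\phi a$, so \eqref{D-6} gives $|\nabla u|\le C_\phi$. Since $\tE\omega^{-1}\le C_\phi$ when $X\in\operatorname{supp}\phi$, we have $\E[\omega b^2]\le C_\phi\|V\|^2$, and so $\mathcal B\le C_\phi$. Therefore, for $T\ge T_0$,
\[
|\E\phi(X_T)-\E\phi(X_{T_0})|\le C_\phi\|Y_{T_0}\|+C_\phi\Big(\int_{T_0-\tau}^\infty\|V_t\|^2\dd t\Big)^{1/2}.
\]
The right side tends to zero as $T_0\to\infty$. The family $(\rho_t)$ is tight by (i), so it converges weakly to a probability measure $\rho_\infty$. With (ii), this proves (iii) and completes the proof of Theorem \ref{T2.4}. \qed

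\section{Conclusion}\label{sec:8}

For $0<\beta<1$, the mean-field DSCS model has no transition to disorder at large noise. It flocks in mean square whenever $\tau<1+\sigma/2$, and on the line it flocks for every delay as soon as noise is present. The noise threshold of the constant-weight model disappears under any decay exponent in this range, however small.

Several questions are not settled here. For $d\ge2$, $\sigma>0$ and $\tau\ge1+\sigma/2$, we do not know whether every solution flocks. Theorem \ref{T2.3} shows that persistent fluctuations would have to be uncorrelated at lag $\tau$, as for the periodic solution in Remark \ref{R2.2}. The critical exponent $\beta=1$ is not covered, since \eqref{D-6} degenerates there. We also have no pointwise decay rate at large noise, and no estimate that is uniform in both $N$ and $t$. For the latter, the obstacle is that the dual field of an empirical measure is not adapted.

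\appendix

\section{Proof of Theorem \ref{T2.1}}\label{App-A}

Suppose that the solution is known up to time $n\tau$. On $[n\tau,(n+1)\tau]$, the coefficient $F_{t-\tau}$ is then a known continuous adapted process with bounded $p$-th moments. So \eqref{A-3} determines $(X,V)$ uniquely on this interval, and the Burkholder--Davis--Gundy inequality gives the required moment bound. Induction gives existence and uniqueness. The same argument applies to \eqref{A-2}.

We prove \eqref{B-0} by synchronous coupling \cite{Sz} and the same induction. It is trivial for $T=0$. Assume it for $T=n\tau$. By exchangeability, for $t\le n\tau$,
\[
\|F^{N,1}_t-F^1_t\|\le C\|v^1_t-V^1_t\|+C\big\|\min\{1,|x^1_t-X^1_t|+|x^2_t-X^2_t|\}\,|V^1_t-V^2_t|\big\|+\frac{C\|V_t\|}{\sqrt N},
\]
where $F^1$ is the force on the first copy. The last term is the sampling error of the independent copies. By H\"older's inequality and the bound on $\|V_t\|_4$, the right side tends to zero uniformly for $t\le n\tau$. Doob's inequality then gives \eqref{B-0} for $T=(n+1)\tau$. \qed

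\end{document}
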